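# The Rate–Distortion Limit of Multi-User Distributed Computing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a system in which $N$ servers deliver to $K$ users linear combinations of $L$ subfunctions. Each server evaluates $\Gamma=\gamma L$ subfunctions, reaches $\Delta=\delta K$ users, and transmits $T$ times. The least reconstruction error is the value of a sparse matrix factorization problem, which had been characterized only for disjoint, balanced supports. We solve this problem for small $\delta,\gamma$ with no assumption on the supports. For i.i.d. demands with any law of zero mean and unit variance, the number of servers necessary and sufficient for error $\epsilon$ is asymptotic to
$$\frac{KL}{T(\Delta+\Gamma)+\big(\Delta\ln\frac1\delta+\Gamma\ln\frac1\gamma\big)/r},$$
where $r$ is Shannon's rate–distortion function of that law at $\epsilon$. For worst-case demands the formula holds with $r=\frac12\ln\frac1\epsilon$, however fast $\epsilon$ tends to zero. For lossless computing over $\mathbb F_q$ it holds with $r=\ln q$. At fixed error, the gain over the tessellated scheme, and over every scheme with fixed supports, is unbounded. For arbitrary $\delta,\gamma$ we determine the Gaussian and worst-case optima up to an absolute constant.

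## I. Introduction

A distributed computing system must balance the work of each server, the links that each server maintains, and the accuracy of the result. Khalesi and Elia [1] expressed this balance as a question about sparse matrices, and answered it within a class of tiling schemes. This paper concerns the optimum over all linear schemes.

### A. Multi-User Linearly-Decomposable Distributed Computing

In the model of [1], user $k$ requests $\sum_\ell \mathbf F(k,\ell)W_\ell$, where $W_1,\dots,W_L$ are the outputs of $L$ costly subfunctions. A master node learns the demand matrix $\mathbf F$. It then assigns to each server at most $\Gamma$ subfunctions and at most $\Delta$ users. The server sends its users $T$ linear combinations of its outputs, and each user decodes linearly.

Collect the decoding and encoding coefficients in $\mathbf D\in\mathbb R^{K\times NT}$ and $\mathbf E\in\mathbb R^{NT\times L}$. For uncorrelated outputs of zero mean and unit variance, independent of $\mathbf F$, the total mean squared error is $\|\mathbf F-\mathbf{DE}\|^2$.

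### B. Connection to Sparse Matrix Factorization, and Related Works

The scheme of [1] builds on fixed support matrix factorization [4]. It cuts $\mathbf F$ into disjoint $\Delta\times\Gamma$ blocks and truncates the SVD of each. For large i.i.d. demands, its normalized error is
$$\Phi=\int_0^t x\,dF_{\rm MP}(x),\qquad F_{\rm MP}(t)=1-T\gamma N/K, \tag{1}$$
where $F_{\rm MP}$ is the Marchenko–Pastur law of ratio $\Delta/\Gamma$. The accompanying converse is restricted to disjoint balanced supports, and the unrestricted problem is left open.

Namboodiri, Peter, Malak and Elia [2] dropped disjointness in the lossless problem, in a formulation that corresponds to $T=1$. Over $\mathbb R$ they obtained the optimum $KL/(\Delta+\Gamma-1)$ under divisibility conditions. Over $\mathbb F_q$ they gave a counting converse, which their scheme meets within a constant factor when $q\ge L$. An earlier finite-field treatment, based on covering codes, is [3].

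### C. New Connection Between Distributed Computing and Lossy Source Coding

A server carries information about $\mathbf F$ in its coefficients, and also in the *identities* of its subfunctions and users. In a sparse system at fixed error, the identities carry most of it.

One way to use the identities of the subfunctions is classical: cut a matrix into thin strips and group equal or similar columns. This idea underlies Lupanov's networks [5], the mailman algorithm [6] and product quantization [7]. Sparse regression codes [8] and linear computation coding [9] also store information in positions. On its own, however, this idea does not reach the optimum.

*Summary of our contributions.* A server has four resources: its subfunctions, its users, its encoding coefficients and its decoding coefficients. We show that all four can be used fully and simultaneously, so that their contributions add. The construction crosses a horizontal tile with a vertical one, by a degeneration reminiscent of border-rank algorithms [10].

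The converse must allow real coefficients of unlimited size and precision, with arbitrary cancellation between overlapping tiles. We control these through Warren's bound on sign patterns [11].

Together these give the lossy capacity (Theorem 1). The same methods give the order of the optimum at all densities (Theorem 2), and show that the counting converse of [2] is asymptotically tight for every field size (Theorem 4). A separate argument shows that (1) is not optimal for Gaussian demands once there are two blocks (Theorem 3).

### D. Paper Organization and Notations

Section II formulates the problem. Sections III and IV state the lossy and finite-field results, and Section V discusses them. The proofs are in the appendices.

*Notations:* $\|\cdot\|$ is the Euclidean or Frobenius norm, and $a\sim b$ means $a/b\to1$. Information is measured in nats. The letters $c,C$ denote positive absolute constants.

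## II. Problem Formulation

**Definition 1.** A *tile* is a $K\times L$ matrix of rank at most $T$, supported on at most $\Delta$ rows and at most $\Gamma$ columns. We write $\mathcal X_N$ for the set of sums of $N$ tiles.

The contribution of one server to $\mathbf{DE}$ is an arbitrary tile. Thus $\mathcal X_N$ is exactly the set of admissible products. Tiles may overlap, and their positions may depend on $\mathbf F$.

Let $P$ be a fixed law on $\mathbb R$ with zero mean and unit variance, and let $G$ be the standard Gaussian law. When the entries of $\mathbf F$ are i.i.d. with law $P$, the optimal error is
$$\hat\epsilon_P(N)=\frac1{KL}\,\mathbb E\inf_{\mathbf X\in\mathcal X_N}\|\mathbf F-\mathbf X\|^2 .$$
We study three server counts.

- $N_P(\epsilon)$ is the least $N$ with $\hat\epsilon_P(N)\le\epsilon$.
- $N_{\rm wc}(\epsilon)$ is the least $N$ with $\inf_{\mathbf X\in\mathcal X_N}\|\mathbf F-\mathbf X\|^2\le\epsilon\|\mathbf F\|^2$ for every real $\mathbf F$.
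- $N_q$ is the least $N$ for which $\mathcal X_N$, formed over $\mathbb F_q$, contains every $K\times L$ matrix.

Clearly $N_P(\epsilon)\le N_{\rm wc}(\epsilon)$. The answers are expressed through
$$A=T(\Delta+\Gamma),\qquad B=\Delta\ln\frac1\delta+\Gamma\ln\frac1\gamma,\qquad N^\circ(r)=\frac{KL}{A+B/r}.$$
Here $A$ counts the coefficients of one server. The quantity $B$ measures the information in its support, since
$$B\le\ln\Big[\binom K\Delta\binom L\Gamma\Big]\le B+\Delta+\Gamma. \tag{2}$$

The rate–distortion function $R_P(\epsilon)$ is the infimum of $I(X;Y)$ over pairs in which $X$ has law $P$ and $\mathbb E(X-Y)^2\le\epsilon$. We use the following standard facts [13].

- $R_P$ is continuous on $(0,\infty)$ and strictly decreasing on $(0,1]$, and $R_P(1)=0$.
- On $(0,1]$ we have $R_P(\epsilon)\le R_G(\epsilon)=\frac12\ln\frac1\epsilon$. If $P$ has finite differential entropy $h$, then $R_P(\epsilon)\ge h-\frac12\ln(2\pi e\epsilon)$.
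- A discrete reconstruction of $n$ i.i.d. samples with expected squared error at most $\epsilon n$ has entropy at least $nR_P(\epsilon)$.
- If $r'>R_P(\epsilon)$, there is $\epsilon'<\epsilon$ such that, for all large $n$, some codebook of at most $e^{nr'}$ words has expected squared error at most $\epsilon'n$.

## III. Lossy Distributed Computing of Linearly-Decomposable Functions

The main result holds in the sparse regime, which is defined right after it.

**Theorem 1.** *In the sparse regime, let $\epsilon\in(0,1)$ vary arbitrarily, subject to $\limsup\epsilon<1$. Then*
$$N_{\rm wc}(\epsilon)\sim N^\circ\big(\tfrac12\ln\tfrac1\epsilon\big).$$
*If $\epsilon$ is bounded away from zero, or if $P$ has finite differential entropy, then also*
$$N_P(\epsilon)\sim N^\circ\big(R_P(\epsilon)\big).$$

*Proof.* The scheme is in Appendix B and the converse in Appendix C. ∎

**Definition 2 (Sparse regime).** A sequence of systems is in the *sparse regime* if $T$ is fixed and
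$$\delta\to0,\qquad\gamma\to0,\qquad\ln(1/\gamma)=o(\Delta),\qquad\ln(1/\delta)=o(\Gamma).$$

No relation between $K$ and $L$ is assumed. The regime covers the scaling of [1], where $K,L\to\infty$ at constant densities, followed by $\delta,\gamma\to0$. It also covers servers whose budgets are only slightly more than logarithmic.

With $\zeta=\Delta/L$ as in [1], Theorem 1 gives the capacity at error $\epsilon$:
$$\frac K{N_P(\epsilon)}\sim T(\gamma+\zeta)+\frac{\gamma\ln(1/\gamma)+\zeta\ln(1/\delta)}{R_P(\epsilon)}. \tag{3}$$
For comparison, the lossless tessellated rate is $T\max(\gamma,\zeta)$. We can also solve for the error.

**Corollary 1.** *In the sparse regime, suppose that $NB/(KL)\to\rho\in(0,\infty)$. Then, for every $P$,*
$$\hat\epsilon_P(N)\to D_P(\rho):=\inf\{\epsilon>0:R_P(\epsilon)\le\rho\}.$$
*For Gaussian demands the limit is $e^{-2\rho}$.*

*Proof.* Since $A=o(B)$, we have $N_P(\epsilon)/N\to R_P(\epsilon)/\rho$ for each fixed $\epsilon\in(0,1)$. This limit is below $1$ if $\epsilon>D_P(\rho)$, and above $1$ if $\epsilon<D_P(\rho)$. ∎

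The Marchenko–Pastur law has mean $1$ and upper edge $(1+\sqrt{\Delta/\Gamma})^2$. Hence (1) satisfies $\Phi\ge1-2NA/(KL)$. With the number of servers in Corollary 1, the tessellated error therefore tends to $1$, the error of sending nothing, however large the constant $\rho$ is.

**Example 1.** Take $K=L$ large, $T=1$, $\delta=\gamma=2^{-10}$, and demands with entries $\pm1$. The lossless scheme of [1] uses $1024K$ servers. Instead, cut $\mathbf F$ into strips of nine rows. Up to sign, the columns of a strip take at most $256$ values. Columns of the same value form a rank-one block, which we cut into tiles of at most $\Gamma$ columns. A strip then needs at most $1024+256$ tiles, so fewer than $143K$ servers give zero error.

The next result does not require small densities.

**Theorem 2.** *Fix $T\ge1$, $\delta,\gamma\in(0,1]$ and $\epsilon\in(0,1)$, and put $r=\frac12\ln\frac1\epsilon$. For all sufficiently large $K,L$,*
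$$c\,\frac{KL\,r}{A(1+r)+B}\le N_G(\epsilon)\le N_{\rm wc}(\epsilon)\le C\,\frac{KL\,r}{A(1+r)+B}.$$
*If the supports must be fixed before $\mathbf F$ is drawn, the optimal number of servers for Gaussian demands obeys the same two bounds with $B$ deleted.*

*Proof.* See Appendix D. ∎

Choosing the supports after the demands thus saves a factor of order $1+B/(A(1+r))$. Overlap without this freedom saves at most a constant factor. The freedom also gives a strict gain at moderate densities.

**Theorem 3.** *Let $1/\delta$ and $1/\gamma$ be fixed integers, not both $1$. Let $K,L,N\to\infty$ with $T$, $K/L$ and $K/N$ fixed, and suppose that $0<\Phi<1$. Then $\limsup\hat\epsilon_G(N)<\Phi$.*

*Proof.* See Appendix E. ∎

**Remark 1.** The converse in [1, Theorem 2] applies the Marchenko–Pastur law to each block. It must be read as a statement about blocks chosen independently of $\mathbf F$. Indeed, the i.i.d. scheme in Case I of Appendix B already has disjoint tiles. It becomes balanced, at a small cost in error, if incomplete tiles are discarded and zero coefficients are perturbed. It still beats (1) when $K=L$ and $\delta=\gamma$ is small.

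## IV. Lossless Distributed Computing over Finite Fields

**Theorem 4.** *In the sparse regime, with the prime power $q$ varying arbitrarily,*
$$N_q\sim N^\circ(\ln q)=\frac{KL}{T(\Delta+\Gamma)+\Delta\log_q\frac1\delta+\Gamma\log_q\frac1\gamma}.$$

*Proof.* The scheme is in Appendix B. The converse is the counting argument of [2]. We have $q^{KL}\le\big[\binom K\Delta\binom L\Gamma q^A\big]^{N_q}$, and the claim follows from (2) and $\Delta+\Gamma=o(B)$. ∎

For fixed $q$, this improves on the scheme of [2] by an unbounded factor.

## V. Discussion and Conclusions

The capacity (3) has two parts. The coefficients of a server account for $A$ entries of $\mathbf F$, at any precision. Its support accounts for $B/r$ further entries, at $r$ nats each. The second part dominates at fixed error, and extra shots then have no first-order effect. For $K=L$, $\delta=\gamma$ and Gaussian demands, the two parts are equal at $\epsilon=\gamma^{2/T}$.

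Some limitations remain. At fixed densities we obtain the order of the optimum, but not its leading constant. The crossing construction, and the scheme for very small error, use large coefficients that cancel, and we have not determined the optimum under a bound on coefficient size. Finally, as in [1], encoding and decoding are linear.

## Appendix A: Concepts Relating to the Design of the Schemes

The two lemmas of this appendix hold over any field.

To cut a matrix or submatrix into *strips of height $b$* is to divide its rows into consecutive groups of $b$, the last possibly shorter. A tile supported in one strip is *horizontal*. A column of a strip is a *segment*. Strips of width $b'$ and *vertical* tiles are defined by transposition.

**Lemma 1.**

1. *If each segment of a strip of height at most $\Delta$ lies in one of $M$ subspaces of dimension at most $T$, then the strip is a sum of at most $L/\Gamma+M$ horizontal tiles.*
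2. *A matrix with $z$ nonzero entries is a sum of at most $K+z/\Gamma$ tiles.*
3. *A rank-one matrix is a sum of at most $4KL/(\Delta\Gamma)$ tiles.*

*Proof.* For the first claim, group the segments by subspace and cut each group into sets of $\Gamma$ columns. Each group leaves at most one incomplete set. For the second, cut the nonzero entries of each row in the same way. For the third, use a $\lceil K/\Delta\rceil\times\lceil L/\Gamma\rceil$ grid. ∎

The next lemma lets one server do the work of two.

**Lemma 2 (Crossing).** *Let $\mathbf H$ be a sum of $n$ horizontal tiles for strips of height $b$, each on at most $\Gamma-b'$ columns. Let $\mathbf V$ be a sum of $n$ vertical tiles for strips of width $b'$, each on at most $\Delta-b$ rows. There is a matrix $\mathbf Z$, supported on the rows used by the vertical tiles and the columns used by the horizontal tiles, such that*
$$\mathbf H+\mathbf V+\eta\mathbf Z\in\mathcal X_{n+2K+2L}\qquad\text{for every }\eta\ne0.$$

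*Proof.* List each family strip by strip, and pair the tiles in order. Write a pair as $\mathbf D_1\mathbf E_1$ (horizontal) and $\mathbf D_2\mathbf E_2$ (vertical). The inner dimension is $T$, and the factors are supported on the rows and columns of their tile. Then
$$(\mathbf D_1+\eta\mathbf D_2)(\mathbf E_1+\eta^{-1}\mathbf E_2)=\mathbf D_1\mathbf E_1+\mathbf D_2\mathbf E_2+\eta\,\mathbf D_2\mathbf E_1+\eta^{-1}\mathbf D_1\mathbf E_2 .$$
The left side is a single tile. Let $\mathbf Z$ be the sum of the matrices $\mathbf D_2\mathbf E_1$ over all pairs.

It remains to cancel the last terms. Each lies in the block, of size at most $b\times b'$, where its two strips meet. Along the list, this block changes only when one of the two strips changes. So at most $2K/b+2L/b'$ blocks occur. The total in any one block is cancelled by $\min(b,b')$ rank-one tiles. This uses at most $2K+2L$ tiles. ∎

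## Appendix B: The Schemes (Achievability Proof of Theorems 1 and 4)

We treat three tasks together.

- **(W)** Approximate every real $\mathbf F$ with squared error at most $\epsilon\|\mathbf F\|^2$. Here $r=\frac12\ln\frac1\epsilon$.
- **(P)** For fixed $\epsilon\in(0,1)$, approximate an i.i.d. $\mathbf F$ with expected squared error at most $\epsilon KL$. Here $r=R_P(\epsilon)$.
- **(Q)** Represent every $\mathbf F$ over $\mathbb F_q$ exactly. Here $r=\ln q$.

These tasks suffice for the upper bounds. To see this for $N_P$, pass to a subsequence on which $\epsilon$ converges. If the limit is positive, monotonicity of $N_P$ and continuity of $R_P$ reduce the claim to (P). If it is zero, finite differential entropy gives $R_P(\epsilon)\sim\frac12\ln\frac1\epsilon$, and we use $N_P\le N_{\rm wc}$.

In each task $r$ is bounded away from zero. Put
$$u=\Gamma\Big(T+\frac{\ln(1/\gamma)}r\Big),\qquad v=\Delta\Big(T+\frac{\ln(1/\delta)}r\Big).$$
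Then $N^\circ=KL/(u+v)$. In the sparse regime,
$$\Delta,\Gamma\to\infty,\qquad K=o(KL/u),\qquad L=o(KL/v). \tag{4}$$

### A. The one-sided scheme

**Lemma 3.** *Fix $\tau\in(0,\frac14)$. Far enough along any sequence in the sparse regime, each task is solved by at most $(1+3\tau)KL/u$ horizontal tiles, for strips of some height $b\le\tau\Delta$, together with at most $\tau KL/u$ other tiles.*

*Proof.* By passing to subsequences, we may assume that $\ln(1/\gamma)/r\to\mu\in[0,\infty]$. Let $M=\lfloor\tau/\gamma\rfloor$, so that
$$\ln M\sim\ln(1/\gamma),\qquad L/\Gamma+M\le(1+\tau)/\gamma.$$
In both cases below, $b=O(\ln(1/\gamma))=o(\Delta)$. In (W) and (Q), we complete the last strip with zero rows, which are deleted at the end.

**Case I: $\mu=\infty$.** Let $b=\lfloor\ln M/((1+\tau)r)\rfloor$, which tends to infinity. We replace each segment by a vector on one of at most $M$ lines.

In (Q) no change is needed, because $q^b\le M$.

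In (P), take a codebook of length $b$ with at most $e^{(1+\tau)rb}\le M$ words and distortion $\epsilon'<\epsilon$, where $\epsilon'$ does not depend on $b$. Replace each segment by its nearest codeword. An incomplete last strip is replaced by zero, at an expected cost of at most $bL=o(KL)$.

In (W), we use the theorem of [14]: for $n\ge3$ and any acute angle $\varphi$, the sphere $S^n$ can be covered by caps of angular radius $\varphi$ so that no point is covered more than $400n\ln n$ times. Take $n=b-1$ and $\sin\varphi=\sqrt\epsilon$. Projecting a cap onto its base shows that its normalized area is at least $(\sin\varphi)^{b-1}/(2b)$. The number of caps is therefore eventually at most
$$800\,b^2(\ln b)\,e^{rb}\le e^{(1+\tau)rb}\le M.$$
Project each nonzero segment $\mathbf y$ onto the axis of a cap that contains $\mathbf y/\|\mathbf y\|$. The squared error is at most $\epsilon\|\mathbf y\|^2$.

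In all three tasks, Lemma 1(1) bounds the number of tiles by
$$\lceil K/b\rceil(1+\tau)/\gamma\sim(1+\tau)^2KL/u.$$

**Case II: $\mu<\infty$.** Now $r\to\infty$, so the task is (W) or (Q). Also $u\sim\Gamma(T+\mu)$.

Let $s=\lceil1/\tau\rceil$. Let $d$ be the largest integer strictly below $s\mu$, or $d=0$ if $\mu=0$. Take the constant height $b=sT+d$, and write each segment as
$$(\mathbf x_1,\dots,\mathbf x_s,\mathbf y),$$
where each $\mathbf x_i$ has $T$ coordinates and $\mathbf y$ has $d$. Let $\xi_i$ be the first coordinate of $\mathbf x_i$.

For a vector $\mathbf a$ of length $d$, let $\Lambda_{i,\mathbf a}$ be the following linear map. It sends a vector $\mathbf z$ of length $T$ to the segment with $\mathbf z$ in block $i$, with $z_1\mathbf a$ in the last block, and with zeros elsewhere.

We build each strip from $s$ layers. In layer $i$, every segment will lie in the range of $\Lambda_{i,\mathbf a}$ for one of at most $M$ vectors $\mathbf a$. We have $b/s\ge T+\mu-\tau\ge(1-\tau)(T+\mu)$. By Lemma 1(1), the number of horizontal tiles is thus at most
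$$\Big\lceil\frac Kb\Big\rceil\frac{s(1+\tau)}\gamma\le\Big(\frac{1+\tau}{1-\tau}+o(1)\Big)\frac{KL}u ,$$
which is within the stated bound.

By Lemma 1(2), Lemma 1(3) and (4), it costs only $o(KL/u)$ other tiles to add a rank-one matrix or to change $o(KL)$ entries. We use both operations below.

*Task (W).* Scale so that $\|\mathbf F\|^2=KL$. At most $KL/r^2=o(KL)$ entries exceed $r$ in absolute value, and we supply these separately. So assume that all entries lie in $[-r,r]$. It suffices to reproduce each within $\sqrt\epsilon$.

Round the coordinates of $\mathbf y$ to the grid $-r+\sqrt\epsilon\,\mathbb Z_{\ge0}$. This gives $\hat{\mathbf y}$, with error at most $\sqrt\epsilon/2$ per coordinate. Each grid index has $p$ binary digits, where $p\ln2\sim r$. Since $d<s\mu$ or $d=0$, eventually $dp\le s\lfloor\log_2M\rfloor$.

Distribute the $dp$ digit positions among $s$ groups of at most $\lfloor\log_2M\rfloor$ positions. Absorbing the constant $-r$ in the first group, we obtain
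$$\hat{\mathbf y}=\mathbf a_1+\dots+\mathbf a_s,$$
where $\mathbf a_i$ belongs to a fixed set of at most $M$ vectors.

Let $\mathbf e$ be the first unit vector of $\mathbb R^T$, and let $\omega$ be large. In layer $i$ use $\Lambda_{i,\mathbf a_i/\omega}(\mathbf x_i+\omega\mathbf e)$. The layers sum to
$$\Big(\mathbf x_1+\omega\mathbf e,\ \dots,\ \mathbf x_s+\omega\mathbf e,\ \hat{\mathbf y}+\omega^{-1}\sum_i\xi_i\mathbf a_i\Big).$$
The offsets $\omega\mathbf e$ are the same in every column, so over all strips they form one rank-one matrix. Subtract it. For large enough $\omega$, every entry is then correct within $\sqrt\epsilon$.

*Task (Q).* If $d=0$, use $\Lambda_{i,\mathbf a}(\mathbf x_i)$ with $\mathbf a$ empty, and there is nothing more to do. Suppose $d\ge1$. After adding a suitable constant matrix, at most a fraction $1/q$ of the entries are zero. So all but a fraction $b/q=o(1)$ of the segments have every $\xi_i\neq0$.

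Draw $s$ independent lists, each of $M$ independent uniform vectors in $\mathbb F_q^d$. The layers $\Lambda_{i,\mathbf a_i}(\mathbf x_i)$ reproduce a segment exactly if $\sum_i\xi_i\mathbf a_i=\mathbf y$, with $\mathbf a_i$ taken from list $i$.

When every $\xi_i\ne0$, the $M^s$ possible sums are uniform. They are also pairwise independent, since each of two sums has a uniform summand that the other lacks. By Chebyshev's inequality, the probability that none equals $\mathbf y$ is at most $q^d/M^s$. This tends to zero because $d<s\mu$.

Some choice of lists therefore reproduces all but a fraction $o(1)$ of the segments, uniformly in $\mathbf F$. We supply the remaining $o(KL)$ entries separately. ∎

### B. Combining the two sides over the reals

Passing to a subsequence, assume that $u/(u+v)\to\theta$. If $\theta=1$, Lemma 3 proves the upper bound for all three tasks. If $\theta=0$, its transpose does.

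So let $0<\theta<1$. Then (4) gives $K+L=o(N^\circ)$. We work with the reduced budgets
$$\Delta'=\lfloor(1-\tau)\Delta\rfloor,\qquad\Gamma'=\lfloor(1-\tau)\Gamma\rfloor.$$
With these budgets, a submatrix containing constant fractions of the rows and columns is again in the sparse regime. Its values of $u$ and $v$ are asymptotic to $(1-\tau)u$ and $(1-\tau)v$.

Apply Lemma 3 to the first $\lceil\theta K\rceil$ rows of $\mathbf F$, and its transpose to the remaining rows. We have
$$\theta KL/u\sim(1-\theta)KL/v\sim N^\circ.$$
So we obtain at most $(1+O(\tau))N^\circ$ horizontal tiles, at most $(1+O(\tau))N^\circ$ vertical tiles, and $O(\tau)N^\circ$ other tiles. Their sum $\mathbf X$ has the required accuracy, because the squared errors of the two parts add.

The strips have height at most $\tau\Delta$ and width at most $\tau\Gamma$. Hence Lemma 2 applies, after padding the shorter family with zero tiles. It gives $\mathbf X+\eta\mathbf Z\in\mathcal X_N$ for all $\eta\ne0$, with $N\le(1+O(\tau))N^\circ$. Letting $\eta\to0$ yields
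$$\inf_{\mathbf X'\in\mathcal X_N}\|\mathbf F-\mathbf X'\|\le\|\mathbf F-\mathbf X\|.$$
As $\tau$ is arbitrary, the upper bounds of Theorem 1 follow.

### C. Combining the two sides over a finite field

Again let $0<\theta<1$ and use the reduced budgets. We now take $\eta=1$, and arrange for $\mathbf Z$ to fall in a part of the matrix that has not yet been treated.

Let $m=\lceil1/\tau\rceil$ and cut $\mathbf F$ into an $m\times m$ grid of nearly equal blocks. Split block $(i,j)$ into an upper part $H_{ij}$, with a fraction $\theta+o(1)$ of its rows, and a lower part $V_{ij}$. Whatever their contents, Lemma 3 represents $H_{ij}$ by horizontal tiles and $V_{ij}$ by vertical tiles. Each part needs at most $(1+O(\tau))N^\circ/m^2$ such tiles and $O(\tau)N^\circ/m^2$ others.

Maintain a residual, initially $\mathbf F$, and visit the diagonals $j-i=m-1,m-2,\dots,1-m$ in that order. On each diagonal:

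1. Represent the current residual in every part on the diagonal.
2. Use Lemma 2 to cross the tiles of $H_{ij}$ with those of $V_{i+1,j+1}$, whenever both parts exist.
3. Subtract all the resulting tiles from the residual.

This clears the diagonal. The only other change comes from the matrices $\mathbf Z$. Each lies in a block $(i+1,j)$, which is on the next diagonal. The last diagonal has no crossings, so the final residual is zero.

There are $(m-1)^2$ crossed pairs and $2(2m-1)$ uncrossed parts. The total number of tiles is thus at most
$$(m^2+2m)(1+O(\tau))N^\circ/m^2+2m^2(K+L)\le(1+O(\tau)+o(1))N^\circ .$$
This proves the upper bound of Theorem 4. ∎

## Appendix C: Proof of the Converse for Theorem 1

Let $\mathcal U$ be the set of matrices of norm one in $\mathcal X_N$, where $N\ge1$. Since $\mathcal X_N$ is closed under multiplication by scalars,
$$\inf_{\mathbf X\in\mathcal X_N}\|\mathbf F-\mathbf X\|^2=\inf_{\mathbf U\in\mathcal U,\ 0\le t\le\|\mathbf F\|}\|\mathbf F-t\mathbf U\|^2=\|\mathbf F\|^2-\sup_{\mathbf U\in\mathcal U}\langle\mathbf F,\mathbf U\rangle^2. \tag{5}$$

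We first cover $\mathcal U$. Covering numbers of polynomial images are studied in [12], but the bounds there involve the ambient dimension, which we must avoid. We instead combine Dudley's packing argument [16] with Warren's theorem [11]. The latter states that $k\ge m$ real polynomials of degree at most $2$ in $m$ variables realize at most $(8ek/m)^m$ sign vectors in $\{\pm1\}^k$.

For $0<\eta\le1$, put
$$g(\eta)=\ln\Big(\frac{350}\eta\ln\frac{175}\eta\Big).$$

**Lemma 4.** *The set $\mathcal U$ has an $\eta$-net $\mathcal N$ with*
$$\ln|\mathcal N|\le N(B+\Delta+\Gamma)+NA\,g(\eta).$$
*If the supports are fixed, the first term can be omitted.*

*Proof.* By (2), it suffices to treat one choice of supports. The sum of the tiles is then a quadratic function of $m=NA$ real coefficients.

Take $J$ such sums $\mathbf U_1,\dots,\mathbf U_J$ of norm one, at pairwise distances greater than $\eta$. Put $x=(\ln J)/m$. We show that $x\le g(\eta)$, which suffices because a maximal separated set is a net. We may assume that $x\ge1$.

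A uniformly random hyperplane through the origin separates any given pair with probability at least $\eta/\pi$. Take $k=\lceil(2\pi/\eta)\ln J\rceil$ independent hyperplanes. The expected number of pairs separated by none of them is at most $\frac12J^2e^{-k\eta/\pi}<1$. Hence some $k$ linear forms give the $\mathbf U_i$ distinct sign vectors in $\{\pm1\}^k$.

These forms are quadratic polynomials in the coefficients, and $m\le k\le8mx/\eta$. Warren's theorem gives
$$e^x\le64e\,x/\eta\le yx,\qquad y=175/\eta.$$
Since $x\le e^{x/2}$, this implies $x\le2\ln y$. Substituting back gives $e^x\le2y\ln y=e^{g(\eta)}$. ∎

The next bound holds for all system parameters.

**Lemma 5.** *If $\hat\epsilon_P(N)\le\epsilon$, then for every $\eta\in(0,1]$,*
$$KL\,R_P\big((\sqrt\epsilon+2\eta)^2\big)\le N(B+\Delta+\Gamma)+(NA+1)\,g(\eta). \tag{6}$$
*If the supports are fixed, the first term on the right can be omitted.*

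*Proof.* Let $n=KL$. Consider the finitely many matrices $j\eta\sqrt n\,\mathbf U$, with $\mathbf U\in\mathcal N$ and $j$ an integer in $[0,\|\mathbf F\|/(\eta\sqrt n)]$. Let $\hat{\mathbf F}$ be the one nearest to $\mathbf F$.

In (5), replace the direction by a nearest net point and round $t$ down. This shows that
$$\|\mathbf F-\hat{\mathbf F}\|\le\inf_{\mathbf X\in\mathcal X_N}\|\mathbf F-\mathbf X\|+\eta\|\mathbf F\|+\eta\sqrt n .$$
Minkowski's inequality gives $\mathbb E\|\mathbf F-\hat{\mathbf F}\|^2\le(\sqrt\epsilon+2\eta)^2n$. The left side of (6) is therefore at most the entropy of $\hat{\mathbf F}$.

That entropy is at most $\ln|\mathcal N|+H(j)$. Since $j\ge0$ and $\mathbb Ej\le1/\eta$, comparison with a geometric law gives $H(j)\le1+\ln(1+1/\eta)\le g(\eta)$. Lemma 4 completes the proof. ∎

To prove the converse, take $N=N_P(\epsilon)$ and pass to a subsequence on which $\epsilon\to\epsilon_0<1$. Recall that $\Delta+\Gamma\le A=o(B)$ and $A\to\infty$.

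If $\epsilon_0>0$, fix $\eta$. The right side of (6) is $(1+o(1))NB$, so
$$\liminf\frac{NB}{KL}\ge R_P\big((\sqrt{\epsilon_0}+2\eta)^2\big).$$
Now let $\eta\to0$, and note that $N^\circ(R_P(\epsilon))\sim KL\,R_P(\epsilon_0)/B$.

If $\epsilon_0=0$, then $P$ has finite differential entropy. Take $\eta=\sqrt\epsilon$. Both $R_P(9\epsilon)$ and $g(\sqrt\epsilon)$ are asymptotic to $\frac12\ln\frac1\epsilon$, and hence to $r=R_P(\epsilon)$. So (6) reads $KL\,r\le(1+o(1))N(B+Ar)$.

In both cases $N\ge(1-o(1))N^\circ(R_P(\epsilon))$. The worst-case bound follows from $N_{\rm wc}\ge N_G$. ∎

## Appendix D: Proof of the Achievability and Converse of Theorem 2

### A. Scheme design

We show that, for large $K$,
$$N_{\rm wc}(\epsilon)\le\frac{CKr}{\gamma\,[T(1+r)+\ln(1/\gamma)]}. \tag{7}$$
The smaller of (7) and its transpose gives the stated upper bound.

Suppose first that $\epsilon\le\frac12$, so that $1+r\le4r$. Copying $T$ rows at a time uses $\lceil K/T\rceil\lceil1/\gamma\rceil\le4K/(T\gamma)$ tiles. This proves (7) if $\ln(1/\gamma)\le5Tr$.

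Otherwise, take strips of height $b=\lfloor\ln(1/\gamma)/(5r)\rfloor\ge1$. The unit sphere of $\mathbb R^b$ has a $\sqrt\epsilon$-net of size at most $(3/\sqrt\epsilon)^b\le e^{5rb}\le1/\gamma$. Project each segment onto the nearest line spanned by a net point. The relative squared error is at most $\epsilon$. By Lemma 1(1), the number of tiles is at most
$$2\lceil K/b\rceil/\gamma\le\frac{40Kr}{\gamma\ln(1/\gamma)},$$
which again gives (7).

If $\epsilon>\frac12$, apply the scheme for error $\frac12$ to the $\lceil2(1-\epsilon)K\rceil$ rows of largest norm, and replace the other rows by zero. The squared error is at most $\epsilon\|\mathbf F\|^2$. Since $1-\epsilon\le2r$ and $1+r\le2$, we obtain (7).

For Gaussian demands with fixed supports, copy either the first $\lceil(1-\epsilon)K\rceil$ rows or the first $\lceil(1-\epsilon)L\rceil$ columns. The cheaper option uses at most $C(1-\epsilon)KL/A$ tiles, and $1-\epsilon\le3r/(1+r)$.

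### B. Converse

Let $N=N_G(\epsilon)$. If $\epsilon\le1/100$, use (6) with $\eta=\sqrt\epsilon$. Here $R_G(9\epsilon)=r-\ln3\ge r/2$ and $g(\sqrt\epsilon)\le Cr$, which gives the bound.

If $\epsilon>1/100$, let $Y=\sup_{\mathbf U\in\mathcal U}\langle\mathbf F,\mathbf U\rangle$. Dudley's entropy integral [15, Ch. 8] and Lemma 4 give
$$\mathbb EY\le C\int_0^1\sqrt{N(B+\Delta+\Gamma)+NA\,g(\eta)}\,d\eta\le C\sqrt{N(A+B)}.$$
As $Y$ is a $1$-Lipschitz function of $\mathbf F$, the Gaussian Poincaré inequality gives $\operatorname{Var}Y\le1$. By (5),
$$(1-\epsilon)KL\le\mathbb EY^2\le CN(A+B).$$
In this range $r\le C(1-\epsilon)$, so the bound follows.

For fixed supports, both arguments hold with $B$ deleted. ∎

## Appendix E: Proof of Theorem 3

By transposition, assume that $\gamma\le\frac12$. The tessellated scheme replaces each block $\mathbf F_p$ by $\mathbf U_p\mathbf Y_p$. Here $\mathbf U_p$ holds the $k=T\lfloor N\delta\gamma\rfloor$ leading left singular vectors, and $\mathbf Y_p=\mathbf U_p^\intercal\mathbf F_p$. Each server holds $T$ singular triples. The expected squared error per block is $(\Phi+o(1))\Delta\Gamma$ by [1], and $k/\Delta\to\beta:=T\gamma N/K\in(0,1)$.

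Fix a small $\tau>0$. Each server will exchange $\lceil\tau\Gamma\rceil$ of its subfunctions.

*First step: releasing subfunctions.* Let $\mathbf V$ be the $\Gamma\times T$ matrix of a server's right singular vectors. Set its $\lceil\tau\Gamma\rceil$ shortest rows to zero.

With randomly chosen signs, $\mathbf V$ is a uniform orthonormal frame, independent of the singular values. It thus has the law of $\mathbf Q(\mathbf Q^\intercal\mathbf Q)^{-1/2}$ for a standard Gaussian $\Gamma\times T$ matrix $\mathbf Q$. Let $z_\tau$ be the $\tau$-quantile of $\chi_T^2$. By the law of large numbers, the total squared norm of the deleted rows converges in probability to
$$\mathbb E\big[\chi^2_T\,\mathbf 1\{\chi^2_T\le z_\tau\}\big]\le\tau z_\tau .$$
This total is at most $T$, so it also converges in mean.

Let $\mathbf Y_p'$ be the modified coefficients, and put $\mathbf Z_p=\mathbf F_p-\mathbf U_p\mathbf Y_p'$. By orthogonality,
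$$\|\mathbf Z_p\|^2=\|\mathbf F_p-\mathbf U_p\mathbf Y_p\|^2+\|\mathbf Y_p-\mathbf Y_p'\|^2.$$
Each server contributes to the last term at most its deleted total times its largest squared singular value. These squared singular values sum to at most $\|\mathbf F_p\|^2$. Hence
$$\mathbb E\|\mathbf Z_p\|^2\le(\Phi+\tau z_\tau+o(1))\Delta\Gamma.$$

*Second step: helping a neighbour.* Let $p'\ne p$ be the next block, cyclically, among those with the same rows. Let $\mathcal J$ index the $\lceil\tau\Gamma\rceil$ longest columns of $\mathbf Z_{p'}$. The servers of block $p$ take on these subfunctions and contribute $\mathbf U_p\mathbf U_p^\intercal\mathbf Z_{p'}(:,\mathcal J)$. Their decoding coefficients do not change, so each server still contributes one tile.

The projection $\mathbf U_p\mathbf U_p^\intercal$ is independent of $\mathbf Z_{p'}$ and has mean $(k/\Delta)\mathbf I$. The expected squared error of block $p'$ therefore drops by at least $\tau(k/\Delta)\,\mathbb E\|\mathbf Z_{p'}\|^2$. Doing this for all blocks gives
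$$\limsup\hat\epsilon_G(N)\le(1-\tau\beta)(\Phi+\tau z_\tau).$$
Since $z_\tau\to0$ as $\tau\to0$, the right side is below $\Phi$ for small $\tau$. ∎

## References

[1] A. Khalesi and P. Elia, "Tessellated distributed computing," *IEEE Trans. Inf. Theory*, 2025; arXiv:2404.14203.

[2] K. K. K. Namboodiri, E. Peter, D. Malak, and P. Elia, "Fundamental limits of multi-user distributed computing of linearly separable functions," arXiv:2601.10603, 2026.

[3] A. Khalesi and P. Elia, "Multi-user linearly-separable distributed computing," *IEEE Trans. Inf. Theory*, vol. 69, 2023.

[4] Q.-T. Le, E. Riccietti, and R. Gribonval, "Spurious valleys, NP-hardness, and tractability of sparse matrix factorization with fixed support," *SIAM J. Matrix Anal. Appl.*, vol. 44, 2023.

[5] O. B. Lupanov, "On rectifier and switching-and-rectifier schemes," *Dokl. Akad. Nauk SSSR*, vol. 111, 1956.

[6] E. Liberty and S. W. Zucker, "The mailman algorithm: A note on matrix–vector multiplication," *Inf. Process. Lett.*, vol. 109, 2009.

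[7] H. Jégou, M. Douze, and C. Schmid, "Product quantization for nearest neighbor search," *IEEE Trans. Pattern Anal. Mach. Intell.*, vol. 33, 2011.

[8] R. Venkataramanan, A. Joseph, and S. Tatikonda, "Lossy compression via sparse linear regression: Performance under minimum-distance encoding," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[9] R. R. Müller, B. Gäde, and A. Bereyhi, "Linear computation coding: A framework for joint quantization and computing," *Algorithms*, vol. 15, 2022.

[10] A. Schönhage, "Partial and total matrix multiplication," *SIAM J. Comput.*, vol. 10, 1981.

[11] H. E. Warren, "Lower bounds for approximation by nonlinear manifolds," *Trans. Amer. Math. Soc.*, vol. 133, 1968.

[12] Y. Zhang and J. Kileel, "Covering number of real algebraic varieties and beyond: Improved bounds and applications," arXiv:2311.05116, 2023.

[13] T. Berger, *Rate Distortion Theory*. Prentice-Hall, 1971.

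[14] K. Böröczky, Jr. and G. Wintsche, "Covering the sphere by equal spherical balls," in *Discrete and Computational Geometry: The Goodman–Pollack Festschrift*. Springer, 2003.

[15] R. Vershynin, *High-Dimensional Probability*. Cambridge University Press, 2018.

[16] R. M. Dudley, "Central limit theorems for empirical measures," *Ann. Probab.*, vol. 6, 1978.
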